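# Tolls for Single-Destination Dynamic Flows without Duality Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which dynamic edge flows with a common destination can be turned into equilibria of heterogeneous users by anonymous tolls. Graf, Harks and Schwarz characterized these flows under the assumption that an infinite-dimensional program admits strong duality, which they verified for uniformly bounded experienced costs. We give a combinatorial characterization that assumes no duality, no bound on costs or time horizon, and not even finite total cost. A flow is implementable for every mixture of given edge-separable cost functions if and only if it is implementable for each of them alone, and this is decided by the longest flow-carrying walks. These walks also yield a best possible bound on the cost of each user.

For weighted travel times, we determine exactly the networks on which the same criterion is necessary for each individual mixture. They include all acyclic networks. Finally, we settle for a single destination the question of Graf, Harks and Schwarz whether piecewise linear data admit piecewise linear tolls. This fails in the Vickrey model with three nodes and two values of time, and we characterize the networks on which it holds.

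## 1 Introduction

A road authority that wants a particular traffic pattern cannot assign routes to drivers, but it can charge them for entering a road at a given time. Drivers differ in how they weigh money against delay, and an anonymous toll has to work for all of them at once.

For static flows, the patterns that can be enforced in this way are well understood through the work of Cole, Dodis and Roughgarden [2], Fleischer, Jain and Mahdian [6], Karakostas and Kolliopoulos [13], and Yang and Huang [17]. The tolls are the dual solutions of a finite linear program. For dynamic flows this program is infinite-dimensional and may have no dual solution. Deciding when it has one is the main difficulty.

### 1.1 Related Work

The closest work is that of Graf, Harks and Schwarz [11], whose model we use. They associate a *master problem* with the target flow $u$. For a single destination, they show that $u$ is implementable if and only if all flow-carrying cycles through the destination have zero private cost [11, Theorem 4.9]. Their theorem assumes edge-separable costs, two further conditions on the costs of cycles, and that the master problem has finite value and admits strong duality.

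They prove strong duality when one constant bounds the costs experienced in all feasible solutions [11, Theorem 4.20], and they show that it can fail otherwise [11, Example 4.22]. For homogeneous users they construct piecewise linear tolls from piecewise linear data [11, Theorem 2.5], and they ask whether this is possible for heterogeneous users. The same authors study flow decomposition in [9] and the implementability of system optima in [10].

Tolls built from longest paths were used for homogeneous static flows by Dial [3] and by Fotakis and Spirakis [7]. For heterogeneous users in static single-source networks, Fleischer [5] bounded the necessary tolls linearly in the largest path latency. Frascaria and Olver [8] implement optimal flows over time with scheduling costs. Dynamic equilibria under constant tolls are studied in [12, 16].

### 1.2 Our Results

Throughout, there is one destination $d$, there may be many sources, and costs are separable over the edges. Call a walk to $d$ *used* at a departure time if each of its edges carries flow under $u$ when the walk reaches it. For a cost function $\psi$, let $\pi^\psi(v,t)$ be the supremum of the costs of used walks that leave $v$ at time $t$. A *mixture* is any way of dividing the network inflow among given cost functions.

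> **Theorem 4.1 (Combinatorial Characterization).** For any finite set of cost functions, the following are equivalent:
> 1. $u$ is implementable for every mixture.
> 2. $u$ is implementable for each cost function alone.
> 3. For each cost function $\psi$, the potential $\pi^\psi$ is finite, vanishes at $d$, and defines cost-balancing tolls of finite revenue.
>
> The tolls can be chosen so that no user has a higher total cost than she would need to have if all users shared her preferences.

The requirement that $\pi^\psi$ vanishes at $d$ is the cycle condition of [11]. The other two requirements replace strong duality. They hold automatically for weighted travel times and flows of bounded support.

The same method weakens the uniform bound in the duality theorem of [11] to integrability.

> **Theorem 4.3 (Strong Duality).** The master problem admits strong duality whenever the longest used walk of each population is integrable with respect to that population's inflow.

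One would like the criterion to be necessary for each individual mixture as well. For weighted travel times we determine exactly when it is.

> **Theorem 4.4 (Fixed Populations).** For flows of finite total travel time, the criterion is necessary and sufficient for each individual mixture if every directed cycle of the network has a single exit route. On every other network, some flow is implementable for two values of time but not for one.

On those other networks, therefore, implementability cannot be read off from $u$ and its travel times. Our last result concerns the shape of the tolls.

> **Theorem 5.1 (Piecewise Linear Tolls).** Let $H$ be the subgraph induced by the nodes with at least two routes to $d$. Piecewise linear data always admit piecewise linear tolls if and only if each component of $H$ has at most one cycle, and that cycle is directed. Otherwise, there is a Vickrey instance with two values of time in which all implementing tolls have unbounded variation.

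### 1.3 Technical Contributions

We replace cost minimization by a packing problem. Each user is rewarded with her saving over her longest used walk, and users may be left unrouted. Packing problems of finite value always have dual solutions (Lemma 3.5). With a single destination, every partial routing can be completed (Lemma 3.4), so the relaxation loses nothing.

Thinning a flow and completing it again is an idea from the proof of [11, Theorem 4.19]. Our treatment of unused edges and of cycles with zero travel time also follows ideas of [11]. Obtaining dual solutions through Komlós-type compactness is familiar from optimal transport, see [1].

The two network characterizations rest on explicit constructions. In the first, two classes of users take turns on a cycle forever. In the second, a single queue forces a combination of tolls to be invariant under a doubling of time.

### 1.4 Paper Organization

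Section 2 describes the model and Section 3 develops the tools. Section 4 contains the results on implementability. Section 5 treats piecewise linear tolls.

## 2 Model

A *network* is a finite directed graph $G=(V,E)$ with a destination $d$ and a set of sources $S\subseteq V\setminus\{d\}$. Loops and parallel edges are allowed. We write $G^\circ$ for the subgraph formed by all walks that start in $S$ and end at their first visit to $d$.

There is a finite set $I$ of populations. Population $i$ enters at $s_i\in S$ with rate $r_i\in L^1_+(\mathbb R)$. The total inflow at $v$ is $\rho_v=\sum_{i:s_i=v}r_i$. All functions are Borel measurable, and for vectors of functions we write $\langle f,g\rangle=\sum_k\int f_kg_k$.

### 2.1 Dynamic Flows

Fix a target flow $u\in L^1_+(\mathbb R)^E$. Let $D_e(t)\ge0$ be the time needed under $u$ to traverse $e$ when entering it at time $t$. The exit time $T_e(t)=t+D_e(t)$ is non-decreasing and locally absolutely continuous. For example, in the *Vickrey model* an edge has a free-flow time $\tau_e>0$ and a queue served at rate $\nu_e$. There, $D_e(t)$ is $\tau_e$ plus the queue length at time $t$ divided by $\nu_e$.

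Whether $u$ is an equilibrium depends only on these travel times, so we keep them fixed. For a walk $w=(e_1,\dots,e_k)$, put $A_{w,1}=\mathrm{id}$ and $A_{w,j+1}=T_{e_j}\circ A_{w,j}$. A *walk flow* $h$ assigns inflow rates $h_w\in L^1_+(\mathbb R)$ to walks. Its *load* $\ell(h)$, if it exists, is given by
$$\int_{\mathfrak T}\ell_e(h)=\sum_w\sum_{j:e_j=e}\int_{A_{w,j}^{-1}(\mathfrak T)}h_w\qquad\text{for all Borel sets }\mathfrak T .$$

Let $\mathcal W_i$ be population $i$'s copy of the set of finite $s_i,d$-walks. These walks may pass through $d$ before they end. Write $h^i=(h_w)_{w\in\mathcal W_i}$. We say that $h=(h^i)_{i\in I}$

- is *partial* if $\sum_{w\in\mathcal W_i}h_w\le r_i$ for all $i$ and $\ell(h)\le u$,
- is *feasible* if, in addition, $\sum_{w\in\mathcal W_i}h_w=r_i$ for all $i$,
- *induces* $u$ if it is feasible and $\ell(h)=u$.

We keep the standing assumptions of [11, Section 4]. Some walk flow induces $u$. Each $u_e$ has an outflow rate $u_e^-$, that is, the image of $u_e\,dt$ under $T_e$ has a density. Finally, $\ell(h)=u$ implies that $u$ is the actual network loading of $h$. The last assumption holds whenever network loadings are unique, as in the Vickrey model.

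### 2.2 Toll-Based Dynamic Equilibria and Implementability

A *cost function* is a map $\psi:\mathbb R\to[0,\infty)^E$, and population $i$ has cost function $\psi^i$. The main example is that of *weighted travel times* $\psi^i=\gamma_iD$, with a value of time $\gamma_i>0$. *Tolls* are maps $p:\mathbb R\to[0,\infty)^E$. For $w\in\mathcal W_i$ put
$$\Psi_w(t)=\sum_j\psi^i_{e_j}(A_{w,j}(t)),\qquad P_w(t)=\sum_jp_{e_j}(A_{w,j}(t)).$$
The definition of $\ell$ gives $\langle p,\ell(h)\rangle=\langle P,h\rangle$.

**Definition 2.1.** A pair $(h,p)$ *implements* $u$ if $h$ induces $u$, the revenue $\langle p,u\rangle$ is finite, and for all $i$, all $w,w'\in\mathcal W_i$ and almost all $t$,
$$h_w(t)>0\implies\Psi_w(t)+P_w(t)\le\Psi_{w'}(t)+P_{w'}(t).$$
If such a pair exists, $u$ is *implementable*.

The *master problem* is to minimize $\langle\Psi,h\rangle$ over feasible $h$. It admits *strong duality* if it has an optimal solution $h^*$ and there are tolls $p$ of finite revenue with
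$$\inf_h\big(\langle\Psi,h\rangle+\langle p,\ell(h)\rangle-\langle p,u\rangle\big)=\langle\Psi,h^*\rangle .$$
The infimum runs over all walk flows with inflows $r_i$ whose load exists.

## 3 Structural Results on Dynamic Flows

### 3.1 The Time-Expanded Graph

A *point* is a pair $(v,t)$. For $e=(v,v')$, the *arc* $a=(e,t)$ leads from $\operatorname{tail}a=(v,t)$ to $\operatorname{head}a=(v',T_e(t))$. It is *used* if $u_e(t)>0$.

A *source point* is a point with $\rho_v(t)>0$. A point is *active* if it is a source point or an end of a used arc. A *used walk* from $x$ is a finite sequence of consecutive used arcs from $x$ to a point at $d$. The empty walk is allowed if $x$ is at $d$. A *particle* of a walk flow $h$ is a pair $(w,t)$ with $h_w(t)>0$.

**Lemma 3.1.** *If $N$ is a null set of points, then so is the set of points joined to $N$ by paths of used arcs, traversed in either direction.*

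*Proof.* The map $T_e$ takes null sets to null sets because it is absolutely continuous. Since $u_e^-$ exists, the preimage of a null set meets $\{u_e>0\}$ in a null set. Iterate and take a countable union. ∎

We use this lemma tacitly. Suppose countably many statements hold for almost all active points, used arcs or particles. Set all flows to zero on the components that meet an exceptional set. This changes only a null set, and afterwards the statements hold everywhere. The reachable sets that occur below are Borel, since continuous monotone maps take Borel sets to Borel sets.

If $\ell(h)\le u$, then particles of $h$ traverse only arcs with $\ell(h)>0$, and every such arc is traversed by a particle. Indeed, both the arcs with $\ell(h)=0$ and the untraversed arcs have $\ell(h)$-measure zero. Applying this to a walk flow inducing $u$ shows that every active point has a used walk and can be reached from a source point along used arcs.

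### 3.2 Decomposition and Completion

Every $g$ with $0\le g\le u$ has outflow rates $g_e^-$, and $g_e(t)>0$ implies $g_e^-(T_e(t))>0$ almost everywhere. The *balance* of $g$ is
$$\partial g(v,t)=\sum_{e\in\delta^+(v)}g_e(t)-\sum_{e\in\delta^-(v)}g_e^-(t).$$
For a supply $b\in L^1_+(\mathbb R)^V$, we call $g$ a *$b$-flow* if $b-\partial g$ is nonnegative and vanishes outside $d$. We call $g$ a *circulation* if $\partial g=0$. A *$g$-arc* is an arc on which $g$ is positive.

**Lemma 3.2.** *Let $g$ be a circulation, and let $f$ be a real function on points with $f(\operatorname{tail}a)\ge f(\operatorname{head}a)$ for all $g$-arcs $a$. Then equality holds for almost all $g$-arcs.*

*Proof.* The integral of $\arctan f(\operatorname{tail}a)-\arctan f(\operatorname{head}a)\ge 0$ with respect to $g$ equals $\langle\arctan f,\partial g\rangle=0$. ∎

The next lemma is a variant of the decomposition theorems in [9]; see also [15]. We include a proof because we need to allow supply at $d$.

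**Lemma 3.3.** *Let $g\le u$ be a $b$-flow. There is a flow $f$ on walks ending at $d$, including the empty walk, that has inflow $b$ and satisfies $\ell(f)\le g$, and for which $g-\ell(f)$ is a circulation. If every $g$-arc can be reached from $\{b>0\}$ along $g$-arcs, then $\ell(f)=g$.*

*Proof.* Put $o=b-\partial g$, and define the throughput of a point by
$$m=b+\sum_{e\in\delta^-}g_e^-=o+\sum_{e\in\delta^+}g_e .$$
Start a Markov chain with initial density $b$. At a point $x$, it takes the outgoing arc $a$ with probability $g(a)/m(x)$ and stops with probability $o(x)/m(x)$.

The transition operator $K$ on densities is positive and satisfies $Km=m-b$. By induction on the partial sums, $\mu:=\sum_{n\ge0}K^nb\le m$. Since $m$ is integrable, the chain stops almost surely, and it stops at $d$. Let $f_w(t)$ be the supply at the start of $w$ times the probability of following $w$ and then stopping. Then $f$ has inflow $b$, and $\ell(f)=g\mu/m\le g$, with $\mu/m$ evaluated at the tail.

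The stopping density $o\mu/m$ is at most $o$ and has total mass $\|b\|_1=\|o\|_1$. So it equals $o$, and $\partial\ell(f)=b-o=\partial g$.

For the last statement let $Y=\{\mu<m\}$. We have just seen that $o=0$ on $Y$. Since $m-\mu=K(m-\mu)$, every $g$-arc with tail in $Y$ has its head in $Y$. A chain that enters $Y$ therefore never stops, so $\mu=0$ on $Y$. On the other hand, $\mu=b+K\mu$ is positive at every point reachable from $\{b>0\}$ along $g$-arcs. Thus no $g$-arc has its tail in $Y$, and $\ell(f)=g$. ∎

We regard $r_i$ as a supply at $s_i$. A *split* of $u$ is a family of $r_i$-flows $g^i$ with $\sum_ig^i=u$. The following lemma is where the common destination is essential.

**Lemma 3.4.** *For every partial $h$, there are a feasible $h'\ge h$ and a split with $g^i\ge\ell(h^i)$ for all $i$.*

*Proof.* Let $b^i=r_i-\partial\ell(h^i)$. It consists of the unrouted inflow at $s_i$ and the arrival rate of $h^i$ at $d$, so $b^i\ge0$. Put $b=\sum_ib^i$. Then $u-\ell(h)$ is a $b$-flow, because $b-\partial(u-\ell(h))=\rho-\partial u$.

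Take $f$ from Lemma 3.3. Divide it into flows $f^i$ in the proportions $b^i/b$ at the starting points. Adding to $h^i$ the part of $f^i$ that starts at $s_i$ gives $h'$.

The function $r_i-\partial(\ell(h^i)+\ell(f^i))$ is the arrival rate of $f^i$ at $d$. Hence $\ell(h^i)+\ell(f^i)$ is an $r_i$-flow. Adding the remaining circulation to one of these flows gives the split. ∎

### 3.3 Packing Duality

For $w\in\mathcal W_i$, let $\mathfrak D_w$ be the set of times $t$ with $r_i(t)>0$ at which $w$ is a used walk from $(s_i,t)$. Partial flows vanish outside these sets. We use two classical results.

- *Minimax theorem* [4]. Let $\mathcal H$ be convex and let $Z$ be compact and convex. If $F:\mathcal H\times Z\to\mathbb R$ is affine in each variable and continuous in the second, then $\sup_{\mathcal H}\min_ZF=\min_Z\sup_{\mathcal H}F$.
- *Komlós' theorem* [14]. A bounded sequence in $L^1$ of a finite measure has a subsequence whose Cesàro means converge almost everywhere to an integrable function.

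**Lemma 3.5.** *Let $c_w:\mathfrak D_w\to[0,\infty)$ be rewards with $\omega:=\sup\{\langle c,h\rangle: h\text{ partial}\}<\infty$. Then there are real functions $y_i\ge0$ and tolls $p$ with $\langle y,r\rangle+\langle p,u\rangle\le\omega$ and*
$$y_i+P_w\ge c_w\quad\text{a.e. on }\mathfrak D_w\text{, for all }i\text{ and }w\in\mathcal W_i.\tag{1}$$
*If a partial flow $h$ attains $\omega$, then (1) is an equality for almost all its particles, and $p=0$ almost everywhere on $\{\ell(h)<u\}$.*

*Proof.* Enumerate the walks, fix $n$, and put $c^n=\min\{c,n\}$. Let $\mathcal H$ be the cone of flows on the first $n$ walks with $h_w\in L^1_+(\mathfrak D_w)$. Their loads exist by Lemma 3.1.

Regard the elements of $(I\sqcup E)\times\mathbb R$ as resources. Their capacity is $\beta=(r,u)$, and their usage is $Uh=\big((\sum_{w\in\mathcal W_i}h_w)_i,\ \ell(h)\big)$.

Given $h\in\mathcal H$, let $\lambda=(Uh-\beta)^+/Uh$, with $0/0=0$. Let $\lambda_w(t)$ be the maximum of $\lambda$ over the resources of the particle $(w,t)$, and set
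$$h'_w=(1-\lambda_w)h_w.\tag{2}$$
Then $Uh'\le(1-\lambda)Uh\le\beta$, so $h'$ is partial. Bounding the maximum by the sum gives
$$\|h-h'\|_1\le\langle\lambda,Uh\rangle=\|(Uh-\beta)^+\|_1 .$$
Consequently,
$$\min_{0\le z\le n}\big(\langle c^n,h\rangle+\langle z,\beta-Uh\rangle\big)=\langle c^n,h\rangle-n\|(Uh-\beta)^+\|_1\le\langle c^n,h'\rangle\le\omega .$$

The set $\{0\le z\le n\}$ is weak\* compact in $L^\infty$. The minimax theorem yields $z^n=(y^n,p^n)\ge0$ with $\langle c^n,h\rangle+\langle z^n,\beta-Uh\rangle\le\omega$ for all $h\in\mathcal H$. Taking $h=0$ gives $\langle z^n,\beta\rangle\le\omega$. Since $\mathcal H$ is a cone, $z^n$ satisfies (1) for the first $n$ walks, with $c^n$ in place of $c$.

By Komlós' theorem, the Cesàro means of a subsequence converge almost everywhere on $\{\beta>0\}$ to a finite limit $(y,p)$. Extend the limit by zero. Fatou's lemma gives the bound $\omega$. Each inequality in (1) has finitely many terms, so it passes to the limit by Lemma 3.1.

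If $h$ attains $\omega$, then
$$\omega=\langle c,h\rangle\le\langle(y,p),Uh\rangle\le\langle(y,p),\beta\rangle\le\omega .$$
Both inequalities in the middle are therefore equalities, which proves the last statement. ∎

### 3.4 Cheapest Walks

Suppose tolls $p$ are given on the used arcs. For an active point $x$, let $\varphi_i(x)$ be the infimum of the total cost, for population $i$, of the used walks from $x$. Then $\varphi_i$ is finite and vanishes at $d$. Every used arc satisfies
$$\varphi_i(\operatorname{tail}a)\le\psi^i(a)+p(a)+\varphi_i(\operatorname{head}a).\tag{3}$$
Call $a$ *tight for $i$* if equality holds. Call a used walk *cheapest* if it attains $\varphi_i$. Summing (3) shows that a used walk is cheapest exactly when all its arcs are tight.

**Lemma 3.6.** *The tolls extend to the unused arcs in such a way that no walk from an active point $x$ to $d$ costs population $i$ less than $\varphi_i(x)$.*

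*Proof.* Charge $\max_i\varphi_i(\operatorname{tail}a)$ on each unused arc $a$ with active tail, and zero on the other unused arcs. Given a walk, sum (3) up to its first unused arc. ∎

To implement $u$, it thus suffices to find a walk flow inducing $u$ and tolls of finite revenue under which all particles take cheapest used walks. If a constant bounds the total costs of all particles, it can serve as the toll on all unused arcs. Conversely, under an implementing pair all particles take cheapest used walks, so every used arc is tight for some population.

## 4 Implementability

### 4.1 Combinatorial Characterization

For a cost function $\psi$ and an active point $x$, let
$$\pi^\psi(x)=\sup\{\psi\text{-cost of }w:\ w\text{ is a used walk from }x\}.$$
Put $\pi^\psi=0$ at inactive points. If $\pi^\psi$ is finite, the *cost-balancing toll* of a used arc is
$$q^\psi(a)=\pi^\psi(\operatorname{tail}a)-\psi(a)-\pi^\psi(\operatorname{head}a)\ \ge0 .$$
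Let $\mathcal K$ be a finite set of cost functions. A *$\mathcal K$-mixture* is a finite family of populations with total inflow $\rho$ and cost functions in $\mathcal K$.

**Theorem 4.1.** *The following statements are equivalent.*

*a) $u$ is implementable for every $\mathcal K$-mixture.*

*b) For each $\psi\in\mathcal K$, the flow $u$ is implementable when all users have cost function $\psi$.*

*c) Each $\psi\in\mathcal K$ satisfies*
$$\pi^\psi<\infty\ \text{ a.e.},\qquad\pi^\psi(d,\cdot)=0\ \text{ a.e.},\qquad\langle q^\psi,u\rangle<\infty .$$

*In this case, the tolls in a) can be chosen so that almost every particle of population $i$ that starts at a point $x$ has total cost at most $\pi^{\psi^i}(x)$. In the situation of b), its total cost is at least $\pi^\psi(x)$ under any implementing tolls.*

The main implication is c)⇒a). We first find a split of $u$ that solves a packing problem with rewards $q^{\psi^i}$. Lemma 3.5 then supplies the tolls. Finally, we route the flow on cycles of zero travel time that the first step may have left over.

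*Proof.* The implication a)⇒b) is trivial.

**b)⇒c).** Let $(h,p)$ implement $u$ for $\psi$. All populations have the same function $\varphi$, so every used arc is tight. Hence every used walk from $x$ has total cost exactly $\varphi(x)$, and $\pi^\psi\le\varphi$. This gives the first two conditions and the lower bound in the theorem. Telescoping along the walks of $h$ gives
$$\langle q^\psi,u\rangle=\sum_i\sum_{w\in\mathcal W_i}\int\big(\pi^\psi(s_i,\cdot)-\Psi_w\big)h_w\le\langle P,h\rangle=\langle p,u\rangle<\infty .$$

**c)⇒a).** Fix a mixture, and write $\pi^i$ and $q^i$ for $\pi^{\psi^i}$ and $q^{\psi^i}$. Along a used arc, $\pi^i$ drops by $\psi^i+q^i$. So Lemma 3.2 shows:
$$\psi^i=q^i=0\text{ for all }i\text{ on the arcs of any circulation }g\le u.\tag{4}$$
For $w\in\mathcal W_i$ define the reward $c_w=\pi^i(s_i,\cdot)-\Psi_w$ on $\mathfrak D_w$. Since $\pi^i$ vanishes at $d$, this is the sum of $q^i$ along $w$. Thus every partial $h$ satisfies
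$$\langle c,h\rangle=\sum_i\langle q^i,\ell(h^i)\rangle .$$

**Claim 1.** *The packing value $\omega$ is finite and is attained by a feasible $h$.*

*Proof.* The set of splits is nonempty, by Lemma 3.4 applied to the zero flow. It is a closed convex subset of the order interval $[0,u]^I$ in $L^1$, and hence weakly compact. The linear functional $F(g)=\sum_i\langle q^i,g^i\rangle$ is finite and norm continuous on this interval by dominated convergence. Its sublevel and superlevel sets are closed and convex, so it is weakly continuous there. Let $g$ be a split that maximizes $F$.

By Lemma 3.4 and $q^i\ge0$, we have $\omega\le F(g)$. Applying Lemma 3.3 to each $g^i$ gives a feasible $h$ for which every $g^i-\ell(h^i)$ is a circulation. By (4), $\langle c,h\rangle=F(g)$. ∎

Fix this $h$. By construction, $\Delta=u-\ell(h)$ is a circulation. Lemma 3.5 gives $y\ge0$ and tolls $p$ of finite revenue with
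$$\Psi_w+P_w\ge\pi^i(s_i,\cdot)-y_i\quad\text{on }\mathfrak D_w,$$
and equality holds for the particles of $h$. So these particles take cheapest used walks, and $\varphi_i\le\pi^i$ at their starting points. Moreover, $p=0$ on all $\Delta$-arcs.

By (3) and (4), $\varphi_i$ does not decrease along $\Delta$-arcs. By Lemma 3.2 it is constant along them. Hence every $\Delta$-arc is tight for every population.

**Claim 2.** *There are circulations $\Delta^i$ with sum $\Delta$ such that every arc of $\tilde g^i=\ell(h^i)+\Delta^i$ can be reached from $\{r_i>0\}$ along $\tilde g^i$-arcs.*

*Proof.* Let $I=\{1,\dots,k\}$ and $Y_0=\emptyset$. Let $Y_i$ be the set of points reachable along $\Delta$-arcs from a point visited by a particle of $h^1,\dots,h^i$. No $\Delta$-arc leaves $Y_i$. By Lemma 3.2 with $f=-1_{Y_i}$, none enters it either.

Therefore the restriction $\Delta^i$ of $\Delta$ to the arcs inside $Y_i\setminus Y_{i-1}$ is a circulation. Each of its arcs can be reached along $\Delta^i$-arcs from a point visited by $h^i$. This gives the reachability statement.

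It remains to see that every $\Delta$-arc has its tail in $Y_k$. Take a path of used arcs from a source point to this tail. The source point is visited by $h$, because $h$ is feasible. After the last visited point of the path, all arcs have $\ell(h)=0$ and hence are $\Delta$-arcs. ∎

By Lemma 3.3, each $\tilde g^i$ is the load of a walk flow $\tilde h^i$ with inflow $r_i$. Then $\tilde h$ induces $u$. All $\tilde g^i$-arcs are tight for $i$, so every particle of $\tilde h$ takes a cheapest used walk, at total cost $\varphi_i\le\pi^i$. Lemma 3.6 completes the proof. ∎

For weighted travel times, write $\pi=\pi^D$ for the longest duration of a used walk.

**Corollary 4.2.** *Suppose the total travel time $\langle D,u\rangle$ is finite. Then $u$ is implementable for all finite mixtures of values of time if and only if it is implementable for a single value of time, and this holds if and only if*
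$$\pi(d,\cdot)=0\ \text{ a.e.}\qquad\text{and}\qquad\langle\pi,\rho\rangle<\infty.\tag{$*$}$$

*Proof.* We have $\pi^{\gamma D}=\gamma\pi$. Every active point is reachable from a source point, so $\pi$ is finite almost everywhere if $\langle\pi,\rho\rangle<\infty$. If $\pi$ is finite and vanishes at $d$, telescoping gives $\langle\pi,\rho\rangle=\langle q^D,u\rangle+\langle D,u\rangle$. So $(*)$ is equivalent to condition c). ∎

### 4.2 Sufficient Conditions for Strong Duality

For fixed populations, each potential only has to be integrable with respect to its own population's inflow. No condition at $d$ is needed.

**Theorem 4.3.** *If $\sum_i\int r_i\,\pi^{\psi^i}(s_i,\cdot)<\infty$, then the master problem has finite value and admits strong duality.*

*Proof.* Denote the sum by $\Pi$. It bounds the cost of every feasible flow. Take a minimizing sequence $h^n$. Since $0\le h^n_w\le r_i$, we may assume that $h_w^n$ converges weakly to some $h_w$ for every $w$. Passing to the limit on finite sets of walks shows that $h$ is partial.

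Walks with more than $k$ edges carry total mass at most $\|u\|_1/k$ under $h^n$. So no mass is lost in the limit, and $h$ is feasible. The objective is a sum of nonnegative weakly lower semicontinuous terms, so $h$ is optimal.

Let $c_w=\pi^{\psi^i}(s_i,\cdot)-\Psi_w\ge0$ on $\mathfrak D_w$. Every feasible $h'$ satisfies $\langle c,h'\rangle=\Pi-\langle\Psi,h'\rangle$. By Lemma 3.4, $h$ therefore attains the packing value.

Lemmas 3.5 and 3.6 now give tolls of finite revenue with $\langle p,u-\ell(h)\rangle=0$, under which the particles of $h$ minimize total cost over all walks. Thus $h$ minimizes $\langle\Psi+P,\cdot\rangle-\langle p,u\rangle$ among walk flows with inflows $r_i$, and the minimum is $\langle\Psi,h\rangle$. ∎

For separable costs this contains [11, Theorem 4.20], where a constant $C$ bounds the costs experienced in all feasible flows. To see this, apply (2) to the single-walk flow $h_w=r_i1_{\mathfrak D_w}$. The result is partial and positive almost everywhere on $\mathfrak D_w$, and Lemma 3.4 completes it. So the hypothesis of [11] implies $\pi^{\psi^i}(s_i,\cdot)\le C$ on $\{r_i>0\}$. The tolls above can then be taken to be at most $C$.

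### 4.3 Fixed Populations

We now ask whether $(*)$ is necessary for one given mixture of values of time. A directed cycle $C$ of $G^\circ$ has a *single exit route* if there is a path $R$ from $C$ to $d$, meeting $C$ only in its first node, such that no other edge of $G^\circ$ has its tail on $C\cup R$.

**Theorem 4.4.** *Consider weighted travel times and flows with $\langle D,u\rangle<\infty$.*

*a) Suppose every directed cycle of $G^\circ$ has a single exit route. Then, for any given populations, $u$ is implementable if and only if $(*)$ holds.*

*b) On every other network and for every $\kappa>1$, there is a Vickrey instance with values of time $1$ and $\kappa$ in which $u$ is implementable by bounded tolls, although $\pi=\infty$ at every source point. In particular, $u$ is not implementable for a single value of time.*

Part b) is a dynamic relative of [11, Example 4.12], in which two populations sustain a costly cycle of zero travel time.

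*Proof.* **a)** Sufficiency is Corollary 4.2. Let $(h,p)$ implement $u$. After scaling, the smallest value of time is $1$ and the largest is some $\kappa\ge 1$. Let $\varphi$ be the function $\varphi_i$ of a population with $\gamma_i=1$. Then $\varphi\le\varphi_j\le\kappa\varphi$ for all $j$. Every used arc is tight for some population, so
$$D(a)+\varphi(\operatorname{head}a)\le\kappa\,\varphi(\operatorname{tail}a).\tag{5}$$
Since $\varphi$ vanishes at $d$, this gives $\pi(d,\cdot)=0$. We may therefore stop all walks at their first visit to $d$.

**Claim 3.** *If $y=(v,t)$ is active and $v$ lies on a directed cycle $C$ of $G^\circ$, then $\pi(y)\le\varphi(y)$.*

*Proof.* The walks from $y$ are $w_0,w_1,\dots$, where $w_k$ follows $C$ to the start of $R$, makes $k$ further rounds, and then takes $R$. Let $A_k$ be its arrival time and $B_k$ its toll on $R$. The $A_k$ are non-decreasing because exit times are monotone.

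Suppose $w_k$ and a later walk of this list are used. Then the arc of $C$ at the point where $w_k$ leaves is used. Some particle, with value of time $\gamma\ge1$, traverses this arc and continues like a used walk $w_{k'}$ with $k'>k$. Its continuation is cheapest, so
$$\gamma A_{k'}+B_{k'}\le\gamma A_k+B_k .$$
As $A_{k'}\ge A_k$, we get $A_{k'}+B_{k'}\le A_k+B_k$.

Iterating shows that $A_k+B_k$ is at least the arrival time of every used walk from $y$. Hence every used walk from $y$ has total cost at least $\pi(y)$. ∎

A used walk from a source point $x$ reaches, within $|V|$ arcs, a point $y$ at $d$ or on a directed cycle of $G^\circ$. By (5), the elapsed time plus $\varphi(y)$ is at most $\kappa^{|V|}\varphi(x)$. With Claim 3 this gives $\pi(x)\le\kappa^{|V|}\varphi(x)$. Finally,
$$\langle\varphi,\rho\rangle\le\kappa\langle D,u\rangle+\langle p,u\rangle<\infty ,$$
so $(*)$ holds.

**b)** Let $C$ be a directed cycle without a single exit route. In $G^\circ$ choose:

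- a path $R$ from a node $v_0\in C$ to $d$ that meets $C$ only in $v_0$;
- an edge $\bar e\notin C\cup R$ with tail on $C\cup R$, and a path $R'$ from its head to $d$;
- a path $F$ from a source to $C$ that meets $C$ only in its last node.

The paths $F$ and $R'$ may be empty. The *fast exit* from $v_0$ is $R$. The *slow exit* follows $C$ or $R$ from $v_0$ to the tail of $\bar e$, and then takes $\bar e$ and $R'$.

Give each edge of $C$ free-flow time $1/|C|$. Choose the other free-flow times so that they and $1$ are linearly independent over $\mathbb Q$. Make $\tau_{\bar e}$ so large that the durations $\theta_f$ and $\theta_s$ of the fast and the slow exit satisfy
$$(\kappa-1)(\theta_s-\theta_f)\ge2\kappa+2.\tag{6}$$
Choose service rates so large that no queue forms.

For $n=0,1,2,\dots$ send a packet at rate $2^{-n}$ along $F$ and then along $C$, so that it reaches $v_0$ during $(2n,2n+\delta)$. It makes two rounds of $C$. If $n$ is even, it has value of time $\kappa$ and takes the fast exit. If $n$ is odd, it has value of time $1$ and takes the slow exit. The resulting flow $u$ has finite total travel time.

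A particle reaches each node of its walk at a base time plus an offset $z\in(0,\delta)$. The base times take finitely many values modulo $1$. For small $\delta$, particles can therefore meet only if their base times and offsets agree. Modulo $\mathbb Q$, a base time is

- zero while the packet circles $C$,
- a nonempty negative sum of independent free-flow times before it reaches $C$,
- a nonempty positive sum without $\tau_{\bar e}$ after it has left $C$ along $R$ and before it passes $\bar e$,
- a positive sum containing $\tau_{\bar e}$ after it has passed $\bar e$.

These four kinds of points are distinct. Within each of the last three kinds, different packets reach a node at different times. So, for fixed $z$, the used arcs form an infinite ray winding around $C$, with entry and exit paths attached that are disjoint away from the ray and from $d$. The ray has no gaps, since packets $n$ and $n+1$ meet at $(v_0,2n+2+z)$. Thus $\pi=\infty$ at every source point.

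Charge $B=\theta_s-\theta_f+2$ on the first arc of the exit of each even packet, and nothing on the other used arcs. Packet $n'$ leaves the ray at a base time in $[2n'+2,2n'+3)$, and packet $n$ joins it at a base time in $(2n-1,2n]$. So packet $n$ can only use the exits of packets $n'\ge n-1$. Measure its costs from $(v_0,2n+z)$.

- For even $n$, its own exit costs $\kappa(2+\theta_f)+B$. The other available fast exits cost more, and every available slow exit costs at least $\kappa\theta_s$. By (6), its own exit is cheapest.
- For odd $n$, its own exit costs $2+\theta_s$. The other available slow exits cost more, and every available fast exit costs at least $\theta_f+B=2+\theta_s$.

A large constant toll on the unused arcs completes the implementation. The last statement follows from Corollary 4.2. ∎

## 5 Piecewise Linear Tolls

In this section, piecewise linear functions have finitely many pieces and may jump. An instance is *piecewise linear* if

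- $u$ and the $r_i$ are step functions of bounded support,
- the $D_e$ are positive and piecewise linear,
- the $\psi^i$ are piecewise linear, and
- no flow leaves $d$.

Used walks then have boundedly many arcs and bounded costs. So such instances are implementable by Theorem 4.1.

Let $V_2$ be the set of nodes with at least two walks to $d$ in $G^\circ$, and let $H=G^\circ[V_2]$. Components and cycles of $H$ refer to the underlying undirected multigraph, so loops and pairs of parallel edges are cycles.

**Theorem 5.1.** *a) Suppose each component of $H$ has at most one cycle, and every cycle of $H$ is directed. Then every piecewise linear instance on the network is implementable by piecewise linear tolls. For rational data, they can be computed in finite time.*

*b) On every other network and for all $\gamma^+>\gamma^->0$, there is a piecewise linear Vickrey instance with these two values of time in which no implementing tolls are locally of bounded variation.*

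The following example illustrates the construction behind b).

**Example 5.2.** Two edges $e_1,e_2$ of free-flow time $1$ lead from $s$ to $v$. Edges $e_3,e_4$ of free-flow times $1$ and $2$ lead from $v$ to $d$. Edge $e_1$ has service rate $1$, and the others never have a queue.

During $(0,\frac14)$, each of the four paths receives flow at rate $1$. Users on $e_3$ have value of time $2$, and users on $e_4$ have value of time $1$. The only exception is that half of the flow entering $(e_1,e_3)$ during $(\frac18,\frac14)$ has value of time $1$.

The proof below shows that this walk flow is an equilibrium under all implementing tolls. Let $\eta(z)=p_{e_3}(1+z)-p_{e_4}(1+z)$. A user entering $e_1$ at time $z$ reaches $v$ at time $1+2z$. Both classes are indifferent between $e_1$ and $e_2$, which gives $\eta(z)=\eta(2z)+z$ on $(0,\frac14)$. The exceptional users force $\eta=1$ on $(\frac14,\frac12)$. Hence $\eta$ jumps by $\frac14$ at every point $2^{-n}$ with $n\ge2$.

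### 5.1 Construction of the Tolls

*Proof of Theorem 5.1 a).* From a node outside $V_2$, the continuation to $d$ is unique. We charge nothing on its used arcs. For each edge leaving $V_2$, we add the cost of the continuation to the cost of the edge and treat the edge as ending at $d$. Costs remain piecewise linear. It suffices to reproduce $u$ on the edges with tail in $V_2$.

Let $[t_0,t_1]$ contain all active times, and let $\varepsilon>0$ bound all $D_e$ from below on this interval. Set $u_e=0$ at its breakpoints. Since $u_e^-$ exists, $T_e$ is strictly increasing on $\{u_e>0\}$.

**Claim 4.** *The graph formed by the used arcs over $H$ has finite components.*

*Proof.* Each point has at most one incoming and one outgoing arc per edge. So an undirected path in this graph projects to an undirected walk in $H$ that never immediately retraces an edge. In a tree, such a walk has fewer than $|V|$ steps.

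In a component with one directed cycle, all but at most $2|V|$ steps are consecutive steps around the cycle in one direction. Each of these changes the time by at least $\varepsilon$, always with the same sign. So there are at most $(t_1-t_0)/\varepsilon$ of them. Path lengths and degrees are bounded, and the claim follows. ∎

Let $N_0$ be the finite set of the following points over $V_2$:

- the points at times $t_0$ and $t_1$;
- the breakpoints of the inflows;
- the ends of each arc $(e,t)$ for which $t$ is a breakpoint of $u_e$, of $T_e$, or of a cost on $e$.

Let $N$ be the union of the components that meet $N_0$. It is finite by Claim 4. A *cell* is an open interval between consecutive points of $N$ at one node.

Suppose $e$ is an edge of $H$ and $u_e>0$ on a cell $J$ at its tail. Then $T_e$ is affine and increasing on $J$. It maps the ends of $J$ into $N$, and it maps no interior point into $N$. So $T_e(J)$ is a cell. Parametrize each cell increasingly and affinely by $t_J:(0,1)\to J$. Used arcs then preserve the parameter.

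Form a static network whose nodes are the cells and $d$. It has an arc of capacity $\int_Ju_e$ for each pair $(e,J)$ with $u_e>0$ on $J$. Population $i$ has supply $\int_Jr_i$ at each cell $J$ of $s_i$. For $z\in(0,1)$, consider the minimum-cost multi-commodity flow problem with arc costs $\psi_e^i(t_J(z))$.

The capacities themselves form a flow for the total supply, so the problem is feasible. The static network is acyclic because $D>0$. Every feasible solution saturates all arcs, since the unused capacity is a circulation.

Only the objective depends on $z$, and it does so affinely. Each of the finitely many bases of this linear program is optimal on a possibly empty interval of values of $z$. On that interval, its primal solution is constant and its dual solution is affine. We can thus choose a piecewise constant optimal flow and piecewise linear multipliers $p_{(e,J)}(z)\ge0$ for the capacity constraints.

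Set $p_e(t_J(z))=p_{(e,J)}(z)$. Turn a path flow of value $x$ that starts at $J$ into the walk inflow $x/|J|$ at time $t_J(z)$. This walk flow induces $u$. By complementary slackness, its particles take cheapest used walks. A large constant on the unused arcs completes the tolls. For rational data, every step is a finite computation. ∎

### 5.2 Tolls of Unbounded Variation

The idea is to send both classes over all arcs of a closed undirected walk in the time-expanded graph. One of these arcs has a queue that doubles time offsets. Any implementing tolls then determine a function that is invariant under doubling, and we arrange for this function to be non-constant.

*Proof of Theorem 5.1 b).*

**Step 1: A closed walk.** There are positive free-flow times on $H$ and a closed undirected walk $W$ in $H$ with two properties. Its forward and backward steps have the same total free-flow time. Moreover, it traverses some edge $e^*$ exactly once, and does so forwards.

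If $H$ has a cycle that is not directed, let $W$ be this cycle and balance the times. Otherwise, some component has two distinct directed cycles $C_1$ and $C_2$. Each has an edge that is not in the other, so we can make their lengths equal. Choose $e^*\in C_1\setminus C_2$. Let $W$ go forwards around $C_1$, along a path to $C_2$ that avoids $e^*$, backwards around $C_2$, and back along the path.

Start $W$ with $e^*$ at time $0$. Add $\tau_e$ at each forward step and subtract it at each backward step. This gives points $x_0,x_1,\dots,x_m=x_0$. Each step corresponds to a *base arc* $(e,\theta)$, which leads from time $\theta$ to time $\theta+\tau_e$. Let $\mathcal A$ be the set of these base arcs, and let $a^*=(e^*,0)$. The other base arcs connect all the $x_j$ and do not belong to the edge $e^*$.

**Step 2: Fast and slow walks.** A node of $V_2$ without a successor in $V_2$ has at least two outgoing edges in $G^\circ$. Mark one of them and give it free-flow time $M$. Give all remaining edges outside $H$ free-flow time $1$.

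For each $v\in V_2$, fix a simple *entry path* from a source to $v$. It lies in $H$. Also fix a simple *fast path* from $v$ to $d$ that avoids the marked edges. Such a path exists because a marked edge can be replaced by an unmarked one with the same tail, after which the path stays outside $V_2$.

From $v$, one can reach a directed cycle or a marked edge. So, for large $M$, there is also a *slow continuation* from $v$ to $d$ that takes as long as we like.

For $a\in\mathcal A$, let $w_a^+$ consist of the entry path to the tail of $a$, the edge of $a$, and the fast path from its head. Define $w_a^-$ in the same way with the slow continuation. Give both walks the departure time for which they traverse $a$ at free flow. All free-flow times at nodes of these walks are called *base times*. Each of the walks contains $a^*$ at most once, because base times increase along it.

Let $\alpha$ be the latest base arrival time among the $w_a^+$. It does not depend on $M$. Choose $M$ and the slow continuations so that every $w_a^-$ arrives at time $\alpha+1$ or later. Choose $\delta>0$ so that $2\delta$ is smaller than $1$ and than every gap between distinct base times.

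**Step 3: The flow.** Send users with value of time $\gamma^\pm$ into $w_a^\pm$ at all offsets $z\in(0,\delta)$ after its departure time. Use rate $1$, except for a large rate $\Gamma$ on $w_{a^*}^+$. Let $\nu_{e^*}$ be half the total rate of the walks that contain $a^*$.

The walk $w_{a^*}^+$ uses $e^*$ only once, since its entry path and fast path are simple. For large $\Gamma$, the service rate $\nu_{e^*}$ therefore exceeds the inflow into $e^*$ at every base time other than $0$. Make all other service rates large.

The only queue is then the one on $e^*$ that grows during $(0,\delta)$ and is empty at time $2\delta$. Traversing $a^*$ doubles a particle's offset, and all other arcs preserve it. Hence a particle with departure offset $z$ arrives with offset $z$ or $2z$.

Among the fast walks with base arrival time $\alpha$, choose $w^\circ$ with the largest factor $k\in\{1,2\}$. For departure offsets in $(\delta/2,\delta)$, change the value of time of half of its users to $\gamma^-$. This defines the populations, a walk flow $h$ and a piecewise linear instance with $u=\ell(h)$.

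**Step 4: $h$ is an equilibrium.** For $z>0$, let $\sigma(z)$ be the unique number of the form $2^nz$, $n\in\mathbb Z$, in $[\delta/2,\delta)$. Put
$$\Theta(z)=\alpha+k\sigma(z).$$
As a function of the offset, $\Theta$ is constant along used arcs. On a used arc that reaches $d$ at time $A$, charge
$$Q+\max\{\gamma^+(\Theta-A),\ \gamma^-(\Theta-A)\},$$
where the constant $Q$ makes all these tolls nonnegative. Charge nothing on the other used arcs and a large constant on the unused ones.

A user with value of time $\gamma$ who departs at time $t$ has total cost at least $Q+\gamma(\Theta-t)$ on every used walk. Equality holds for $\gamma^+$ if $A\le\Theta$, and for $\gamma^-$ if $A\ge\Theta$.

Fast walks satisfy $A\le\Theta$, by the choice of $\delta$ and $k$ and because $z\le\sigma(z)$ on $(0,\delta)$. Slow walks satisfy $A\ge\alpha+1\ge\Theta$. The relabelled users on $w^\circ$ satisfy $A=\Theta$. So $h$ and these tolls implement $u$.

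**Step 5: All implementing tolls oscillate.** Let $(h',p')$ implement $u$. The flows $h$ and $h'$ have the same load, so they pay the same revenue under any tolls. Step 4 therefore gives $\langle\Psi,h\rangle\le\langle\Psi,h'\rangle$. Under $p'$, the aggregate total cost of $h$ is thus at most that of $h'$, which is the least possible. Hence $(h,p')$ also implements $u$.

Let $\varphi^\pm$ be the functions of Section 3.4 for $p'$ and $\gamma^\pm$, and define
$$\xi(v,t)=t+\frac{\varphi^+(v,t)-\varphi^-(v,t)}{\gamma^+-\gamma^-}.$$
Then $\xi(d,t)=t$. An arc traversed by both classes is tight for both, so $\xi$ has the same value at its two ends. Write $x_j+z$ for the point $x_j$ delayed by $z$, and put $\vartheta(z)=\xi(x_0+z)$ for $z\in(0,\delta)$. The following identities hold almost everywhere.

Each base arc in $\mathcal A$ carries both classes at all offsets in $(0,\delta)$. The base arcs other than $a^*$ give $\xi(x_j+z)=\vartheta(z)$ for all $j$. The base arc $a^*$ then gives
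$$\vartheta(z)=\xi(x_1+2z)=\vartheta(2z)\qquad\text{for }z<\delta/2 .$$

For $z\in(\delta/2,\delta)$, both classes travel along all of $w^\circ$. This walk passes some $x_j$ before its offset has been doubled. So $\vartheta(z)$ equals the arrival time $\alpha+kz$. Altogether $\vartheta=\Theta$ on $(0,\delta)$. This function has a jump of size $k\delta/2$ at each point $2^{-n}\delta$, $n\ge1$.

On the other hand, $\varphi^\pm(x_0+z)$ is the total cost of the rest of $w_{a^*}^\pm$. It is an affine function of $z$ plus finitely many tolls, each evaluated at an increasing affine function of $z$. If $p'$ were locally of bounded variation, $\Theta$ would agree almost everywhere on $(0,\delta)$ with a function of bounded variation. This is impossible. ∎

## 6 Conclusions

For a single destination and edge-separable costs, heterogeneity never obstructs implementability: a flow that can be implemented for each type of user can be implemented for every mixture. Whether this is the case is decided by the longest used walks, without any duality assumption.

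Heterogeneity has two other effects. It can make additional flows implementable on an unbounded horizon, and it can force tolls with infinitely many jumps on a bounded one. Theorems 4.4 and 5.1 identify exactly the networks on which each effect occurs. For a fixed mixture on the networks of Theorem 4.4 b), our criterion is sufficient but not necessary, and an exact criterion has to depend on the populations. We also leave open whether exact tolls can always be computed on the networks of Theorem 5.1 b).

## References

[1] M. Beiglböck and W. Schachermayer. Duality for Borel measurable cost functions. *Trans. Amer. Math. Soc.* 363, 2011.

[2] R. Cole, Y. Dodis and T. Roughgarden. Pricing network edges for heterogeneous selfish users. *STOC* 2003.

[3] R. B. Dial. Minimal-revenue congestion pricing part I: A fast algorithm for the single-origin case. *Transportation Research B* 33, 1999.

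[4] K. Fan. Minimax theorems. *Proc. Nat. Acad. Sci. USA* 39, 1953.

[5] L. Fleischer. Linear tolls suffice: New bounds and algorithms for tolls in single source networks. *Theoretical Computer Science* 348, 2005.

[6] L. Fleischer, K. Jain and M. Mahdian. Tolls for heterogeneous selfish users in multicommodity networks and generalized congestion games. *FOCS* 2004.

[7] D. Fotakis and P. G. Spirakis. Cost-balancing tolls for atomic network congestion games. *Internet Mathematics* 5, 2008.

[8] D. Frascaria and N. Olver. Algorithms for flows over time with scheduling costs. *Mathematical Programming* 192, 2022.

[9] L. Graf, T. Harks and J. Schwarz. A decomposition theorem for dynamic flows. arXiv:2407.04761.

[10] L. Graf, T. Harks and J. Schwarz. Are system optimal dynamic flows implementable by tolls? arXiv:2503.07387.

[11] L. Graf, T. Harks and J. Schwarz. Tolls for dynamic equilibrium flows. arXiv:2608.12136. Preliminary version in *SODA* 2025.

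[12] L. Graf, L. Ritter and L. Vargas Koch. Long-term behavior of Nash flows over time with tolls. arXiv:2611.36526.

[13] G. Karakostas and S. G. Kolliopoulos. Edge pricing of multicommodity networks for heterogeneous selfish users. *FOCS* 2004.

[14] J. Komlós. A generalization of a problem of Steinhaus. *Acta Math. Acad. Sci. Hungar.* 18, 1967.

[15] L. Lovász. Flows on measurable spaces. *Geom. Funct. Anal.* 31, 2021.

[16] S. Rosner, M. Schröder and L. Vargas Koch. Nash flows over time with tolls. arXiv:2510.13518.

[17] H. Yang and H.-J. Huang. The multi-class, multi-criteria traffic network equilibrium and systems optimum problem. *Transportation Research B* 38, 2004.
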